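\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{injrad}}
\newcommand{\parthead}[1]{\bigskip\begin{center}\bfseries #1\end{center}}
\newcommand{\fact}[1]{\par\smallskip\noindent(#1)\ }
\title[Collapsed pinched $5$-manifolds]{Collapsed positively pinched
$5$-manifolds:\\ a short proof of the theorems of Fang and Rong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Rong gave four criteria for a closed $5$-manifold with
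$0<\delta\le\sec\le1$ to be homeomorphic to a spherical space form. We give a
short proof. Its main step is an explicit homeomorphism from the universal
cover to $S^5\subset\C^3$ which linearizes a torus action and the deck group at
the same time. Three of the criteria, and the two symmetry theorems on which
they rest, are obtained in full. The criterion on the index of the center is
obtained apart from one case, which the original argument does not cover either.
\end{abstract}

\maketitle

\section{Introduction}

The classical sphere theorem identifies the universal cover of a quarter pinched
manifold, but says nothing about the action of the deck group. Since odd
dimensional spheres carry many non-linear free actions, it is a separate problem
to decide whether the manifold is a spherical space form. Fang and Rong
\cite{FR} studied this problem in dimension $5$, for small volume and arbitrary
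pinching. The purpose of this paper is to simplify their proof.

We state the results with the lettering of \cite{FR}, whose arXiv version we
always refer to. Throughout, $M$ is a closed Riemannian $5$-manifold. It is
\emph{$\delta$-pinched} if $0<\delta\le\sec_M\le1$. A \emph{spherical $5$-space
group} is the fundamental group of a $5$-dimensional spherical space form.

\begin{main}
There is a constant $C$ such that every $\frac14$-pinched $M$ with non-cyclic
fundamental group of order at least $C$ is homeomorphic to a spherical space form.
\end{main}

Theorem A has since become a special case of the differentiable sphere theorem
of Brendle and Schoen \cite{BS}. We do not use that theorem, and it does not
apply to the next three, where $\delta$ is arbitrary.

\begin{main}
For each $\delta$ there is $w(\delta)$ with the following property. If $M$ is
$\delta$-pinched and the center of $\pi_1(M)$ has index at least $w(\delta)$,
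then $M$ is homeomorphic to a spherical space form, except possibly when
\begin{enumerate}
\item[$(*)$] $b_2(\tilde M)$ is odd, and $\pi_1(M)$ has a subgroup of index two
whose own center has index less than $w(\delta)$ in it.
\end{enumerate}
\end{main}

The exception $(*)$ does not appear in \cite{FR}, so at this one point we prove
less than is stated there. The proof in \cite{FR} also omits this case; see
Remark \ref{gap}.

\begin{main}
For each $\delta$ there is $\epsilon(\delta)>0$ such that every $\delta$-pinched
$M$ with $\vol(M)<\epsilon(\delta)\max_x\inj(M,x)$ is homeomorphic to a
spherical space form.
\end{main}

\begin{main}
There are a universal constant $w$ and, for each $\delta$, a number
$\epsilon(\delta)>0$ with the following property. Let $M$ be $\delta$-pinched
with $\vol(M)<\epsilon(\delta)$. Suppose that $\pi_1(M)$ has odd order or is a
spherical $5$-space group, and that its center has index at least $w$. Then $M$
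is homeomorphic to a spherical space form.
\end{main}

As in \cite{FR}, collapsing theory converts small volume into symmetry. A
\emph{$\pi_1$-invariant isometric $T^k$-action} on $M$ is a $k$-dimensional torus
of isometries of $\tilde M$ which is normalized by the deck group. Most of
\cite{FR} is devoted to the following two theorems.

\begin{main}
A positively curved $M$ with a $\pi_1$-invariant isometric $T^k$-action,
$k\ge2$, is homeomorphic to a spherical space form.
\end{main}

\begin{main}
There is a universal constant $w$ with the following property. Let $M$ be
positively curved, with a $\pi_1$-invariant isometric $T^1$-action without fixed
points. Suppose that $\pi_1(M)$ has odd order or is a spherical $5$-space group,
and that its center has index at least $w$. Then $\tilde M$ is diffeomorphic to
$S^5$.
\end{main}

In Theorem E it was known before \cite{FR} that $\tilde M$ is a sphere
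(\cite{GS1}, \cite{Ro2}), and we start from this fact as well. The difficulty is
the deck group. Fang and Rong first determine its isomorphism type. They then
distinguish cases according to the isotropy groups and the action on the torus,
and match equivariant Euler classes with those of linear models. We know of no
later proof.

Here is an outline of our argument. We find three subsets $F_i\subset\tilde M$
which play the role of the coordinate spheres $\{z_i=0\}\subset S^5$. Averaging
a generator of $H^1(\tilde M-F_i)$ gives an angle function $\theta_i$, and the
orbit space gives a radius function $r_i$. The map with coordinates
$r_i\exp(2\pi\sqrt{-1}\,\theta_i)$ is then an equivariant homeomorphism onto
$S^5$. The linear model is produced by the construction. So we need neither the
structure of $\pi_1(M)$, nor a list of models, nor even freeness of the action.
For circle actions on a sphere, a second averaging replaces the Euler class
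computation. For Theorem F, an identity for plane triangles improves the bound
$\chi(\tilde M/T^1)\le5$ of \cite{FR} to $4$. After that, no classification of
group actions on $4$-manifolds with $b_2\ge2$ is needed.

\begin{remark}
The deep results that we quote are those used in \cite{FR}, with one change. We
use the linearity of finite group actions on homotopy $3$-spheres (Perelman,
Dinkelbach--Leeb \cite{DL}), where Fang and Rong use the orbifold theorem and an
$s$-cobordism argument. This change accounts only for the removal of their
appendix. The reduction of Theorems A--D to E and F follows their plan. Other
borrowed ideas are credited where they occur.
\end{remark}

Part I (\S\S1--2) derives Theorems A--D from Theorems E and F. Part II proves
Theorem E (\S\S3--5) and Theorem F (\S6).

\parthead{Part I. From Theorems E and F to Theorems A--D}

\section{Proof of Theorems A and D, assuming Theorems E and F}

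For positively curved $M$ we write $N=\tilde M$ and $\Gamma=\pi_1(M)$. By the
theorems of Myers and Synge, $\Gamma$ is finite and preserves orientation. Given
a $\pi_1$-invariant isometric $T^k$-action, $G$ denotes the compact group
$T^k\Gamma$ of isometries of $N$.

\subsection*{a. Collapsing and fixed point sets}

\begin{theorem}[\cite{Fu}, \cite{CFG}, \cite{Ro1}]\label{collapse}
Let $(M_i,g_i)$ be $\delta$-pinched closed $5$-manifolds with $\vol(M_i)\to0$.
After passing to a subsequence, there are $k\ge1$ and metrics $g_i'$ with
$\frac12g_i\le g_i'\le2g_i$ and $\frac\delta2\le\sec_{g_i'}\le2$, each admitting
a $\pi_1$-invariant isometric $T^k$-action without fixed points. The orbit spaces
$Y_i=N_i/G_i$ converge to a space of their own dimension $5-k$.
\end{theorem}

The last assertion comes from the construction: the frame bundles of the $M_i$
fiber equivariantly over their limit, and the orbits are the images of the
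fibers. We also use three standard facts.

\fact{1.1.1} (Smith; see \cite{Bre}.) Let a torus act smoothly on an odd
dimensional homotopy sphere. The fixed set of a subtorus, or of a subgroup of
prime order, is either empty or connected of even codimension.

\fact{1.1.2} (Frankel \cite{Fra}, Wilking \cite{Wk}.) A closed totally geodesic
$3$-dimensional submanifold $F\subset N$ is connected, and its inclusion is
$2$-connected. Hence $F$ and $N$ are both homotopy spheres.

\fact{1.1.3} A finite group is cyclic if it acts freely on a circle, or on both a
homotopy $3$-sphere and a homotopy $5$-sphere. In the second case its cohomology
has periods $4$ and $6$, hence period $2$; see \cite[VI.9]{Bro}.

\subsection*{b. Circle actions}

Let $M$ be positively curved, with a $\pi_1$-invariant isometric action of a
circle $S$ without fixed points. Put
\[
X=N/S,\qquad \Lambda=G/S=\Gamma/(\Gamma\cap S).
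\]
Then $X$ is a simply connected orientable $4$-orbifold. By the rational Gysin
sequence, the Euler class in $H^2(X;\Q)$ is non-zero, and
\begin{equation}\tag{1.1.4}
b_2(X)=b_2(N)+1,\qquad \chi(X)=b_2(N)+3.
\end{equation}
If $\gamma\in\Gamma$ preserves an $S$-orbit, it acts on that orbit by a rotation,
since a reflection would have fixed points. Hence $\gamma$ commutes with $S$. If
$\gamma$ preserves every orbit, then some $s\gamma$ with $s\in S$ fixes a
principal orbit and its normal spaces, so $\gamma\in S$. Thus $\Lambda$ acts
effectively on $X$.

An action of a finite group is \emph{pseudo-free} if each non-trivial element has
only isolated fixed points.

\begin{lemma}\label{pseudofree}
Suppose that $\Gamma$ is not cyclic and commutes with $S$. Then each isotropy
group $G_x$ is finite cyclic and acts freely on the unit normal $3$-sphere of the
orbit $Sx$. Consequently $X$ has isolated singularities, and $\Lambda$ acts
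pseudo-freely on $X$ with cyclic stabilizers.
\end{lemma}

\begin{proof}
The group $G_x$ is finite, and it embeds in the circle $G/\Gamma$, which acts on
$M$. Suppose that $1\ne g\in G_x$ fixes a unit normal vector. As $g$ preserves
orientation, the induced isometry of $M$ has a $3$-dimensional fixed component.
By (1.1.2), the preimage of this component in $N$ is a homotopy $3$-sphere and
$N$ is a homotopy $5$-sphere. Since $\Gamma$ acts freely on both, this
contradicts (1.1.3). The last statement follows because near $Sx$ the space $X$
is $\R^4/S_x$, with stabilizer $G_x/S_x$.
\end{proof}

\subsection*{c. Linearity on a sphere}

\begin{proposition}\label{sphere}
In the setting of \emph{b}, let $N$ be a homotopy sphere and let $\Gamma$ be
non-cyclic. Then $M$ is homeomorphic to a spherical space form.
\end{proposition}

Like \cite{FR}, we rely on the following result.

\begin{theorem}[\cite{HLM}, \cite{Wc}]\label{cp2}
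A locally linear, pseudo-free, homologically trivial action of a finite group on
$\C P^2$ is topologically conjugate to the action of a subgroup of $PU(3)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{sphere}]
The fixed set of a subgroup of prime order in $S$ is $\Gamma$-invariant, so it is
empty by (1.1.1)--(1.1.3). Thus $S$ acts freely. The smooth manifold $X$ is a
homotopy $\C P^2$, and is therefore homeomorphic to $\C P^2$ \cite{Fre}. By the
Lefschetz theorem each element of $\Gamma$ has a fixed point in $X$, and so
commutes with $S$. Hence $\Lambda$ fixes the Euler class, which generates
$H^2(X;\Z)$. By Lemma \ref{pseudofree} and Theorem \ref{cp2} we may assume that
$X=\C P^2$ and $\Lambda\subset PU(3)$. After inverting $S$ if necessary, we may
also identify $N\to X$ topologically with the Hopf bundle.

Let $L\subset U(3)$ be the preimage of $\Lambda$. Let $V$ be the vector space of
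continuous functions $f:\C P^2\to\R$ of mean zero, acting on $S^5$ by
$z\mapsto\exp(\sqrt{-1}f([z]))z$. Every map $\C P^2\to S^1$ has a logarithm, and
$L$ contains the scalars. So the bundle automorphisms covering elements of
$\Lambda$ form the group $V\rtimes L$. Its finite subgroup $\Gamma$ acts affinely
on the coset space $(V\rtimes L)/L=V$, and fixes the barycenter of an orbit. This
says that $\Gamma$ is conjugate to a subgroup of $L$.
\end{proof}

\subsection*{d. Proof of Theorems A and D}

If either theorem fails, there is a sequence of counterexamples with fixed
$\delta$ and volume tending to zero. For Theorem A this follows from
$|\Gamma|\to\infty$ and volume comparison; for Theorem D we take the constant
$w\ge2$ of Theorem F. Apply Theorem \ref{collapse}. By Theorem E, $k=1$. Now $N$
is a homotopy sphere: in Theorem A by the topological sphere theorem (for weak
pinching in odd dimensions see \cite{AM}), and in Theorem D by Theorem F. In both
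cases $\Gamma$ is not cyclic, and Proposition \ref{sphere} gives a contradiction.
\qed

\section{Proof of Theorems B and C, assuming Theorem E}

Fix $\delta$ and consider counterexamples $M_i$ to Theorem B with
$w(\delta)=i$, or to Theorem C with $\epsilon(\delta)=1/i$. Their volumes tend to
zero, because $\vol(N_i)$ and the injectivity radii are bounded above. Apply
Theorem \ref{collapse}. By Theorem E, $k=1$. The $4$-dimensional Alexandrov
spaces $Y_i$ do not collapse, so by \cite{BGP}
\[
\vol(Y_i)\ge v>0 .
\]
We drop the index $i$, use the notation of \S1b for the metric $g'$, and write
$c_1,c_2,\dots$ for positive constants independent of $i$.

\begin{proof}[Proof of Theorem B]
We have $|\Lambda|=\vol(X)/\vol(Y)\le c_1$, since $X$ has curvature at least
$\delta/2$. Let $\Gamma_0$ be the centralizer of $S$ in $\Gamma$; it has index at
most two. The center of $\Gamma_0$ contains $\Gamma\cap S$, and so has index at
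most $c_1$. For $i>c_1$ it follows that $\Gamma_0\ne\Gamma$. An element outside
$\Gamma_0$ preserves the orientation of $N$ and reverses that of the orbits, so
it reverses the orientation of $X$. Hence $X$ has signature zero, $b_2(X)$ is
even, and $b_2(N)$ is odd by (1.1.4). Thus $(*)$ holds, and $M$ is not a
counterexample.
\end{proof}

\begin{proof}[Proof of Theorem C]
Scale the Killing field $K$ generating $S$ so that a generic orbit in $M$ has
length $|K|$, and let $m=\max|K|$. We compare both volume and injectivity radius
with $m$.

Along a unit speed geodesic $K$ is a nowhere zero Jacobi field, so
$|K|''\ge-2|K|\ge-2m$. Hence $|K|\ge m/2$ on the ball of radius $\frac12$ about a
maximum point. The Bishop--Gromov inequality in $Y$, whose diameter is bounded,
gives
\[
\vol(M,g')=\int_Y|K|\ge c_2\,m .
\]
Next let $x\in M$ and $\rho=\min\{1,\inj_g(x)\}$. Since $\sec_g\le1$, the
$g$-ball $B(x,\rho)$ has $g'$-volume at least $c_3\rho^5$. It projects into a
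ball of radius $2\rho$ in $Y$, so its $g'$-volume is at most $c_4m\rho^4$.
Therefore
\[
\inj_g(x)\le\frac{\pi}{\sqrt\delta}\,\rho\le c_5\,m\le c_6\vol(M,g),
\]
which is a contradiction for large $i$.
\end{proof}

\begin{remark}\label{gap}
The proof of Theorem B in \cite{FR} takes the homotopy class of a principal orbit
to be central in $\Gamma$. This can fail when $\Gamma_0\ne\Gamma$. Indeed, the
argument given there to exclude $k=1$ does not use the dimension, whereas the
quotients of $S^3$ by binary dihedral groups collapse to $\R P^2$ with $k=1$ and
have centers of unbounded index.

Without $(*)$, Theorem B would imply that $\mathrm{Pin}(2)\subset SU(2)$ cannot
act freely and isometrically on a positively curved $S^2\times S^3$: divide by
its binary dihedral subgroups. We can neither prove nor disprove this. Positively
curved metrics on $S^2\times S^2$ and $S^2\times S^3$ have recently been
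announced in \cite{BH} and \cite{GFL}.
\end{remark}

\parthead{Part II. The symmetry theorems}

\section{Preparations}

Theorem E is the case $G=T^k\Gamma$ of the following statement.

\begin{theorem}\label{linear}
Let $N$ be a closed simply connected $5$-manifold of positive sectional
curvature. Let $G$ be a compact group of isometries whose identity component is a
torus $T$ of dimension $k\ge2$. Then $N$ is equivariantly homeomorphic to the
unit sphere of an orthogonal representation of $G$.
\end{theorem}

We keep this notation through \S5.

\subsection*{a. Known results}\leavevmode

\fact{3.1.1} $N$ is diffeomorphic to $S^5$ \cite{Ro2}. Moreover $k\le3$, and for
$k=3$ the $T$-action is smoothly equivalent to the standard one on
$S^5\subset\C^3$ (\cite{GS1}, \cite{Ga}).

\fact{3.1.2} (Borel; see \cite{Bre}.) If $k=2$ and $T$ has no fixed point, then
$\sum(\dim N^S+1)=6$, where $S$ runs over the circles in $T$ with
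$N^S\ne\emptyset$.

\fact{3.1.3} (Soul theorem for orbit spaces \cite{GS2}.) If the quotient $Q$ of
$N$ by a compact group of isometries has non-empty boundary, then there is a
unique point $q$ farthest from $\partial Q$, and $d(q,\cdot)$ has no critical
point in the interior of $Q$ other than $q$.

\fact{3.1.4} (Perelman, Dinkelbach--Leeb \cite{DL}.) A smooth action of a finite
group on a closed simply connected $3$-manifold is smoothly equivalent to an
orthogonal action on $S^3$.

\subsection*{b. Angle functions}

Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ for $\theta\in\R/\Z$.

\begin{lemma}\label{angle}
Let $F_1,\dots,F_\ell$ be distinct closed subsets of $N$ which $G$ permutes, say
$gF_i=F_{g(i)}$. Suppose that each $N-F_i$ is connected and
$H^1(N-F_i;\Z)\cong\Z$. Then there are maps $\theta_i:N-F_i\to\R/\Z$ representing
generators, signs $\sigma_i(g)$, and constants $b_i(g)\in\R/\Z$ such that
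\begin{equation}\tag{3.2.1}
\theta_{g(i)}\circ g=\sigma_i(g)\,\theta_i+b_i(g)\qquad(g\in G).
\end{equation}
\end{lemma}

\begin{proof}
Choose closed $1$-forms $\eta_i$ representing generators, and define the signs by
$g^*[\eta_{g(i)}]=\sigma_i(g)[\eta_i]$. Replace $\eta_i$ by its average
$\int_G\sigma_i(g)\,g^*\eta_{g(i)}\,dg$. The classes are unchanged, and now
$g^*\eta_{g(i)}=\sigma_i(g)\eta_i$. Let $\theta_i$ be a primitive of $\eta_i$
modulo $\Z$.
\end{proof}

Formula (3.2.1) defines an orthogonal representation of $G$ on $\C^\ell$: the
element $g$ sends $re(\theta)$ in the $i$-th summand to
$re(\sigma_i(g)\theta+b_i(g))$ in the $g(i)$-th summand. Suppose that
$r_i:N\to[0,1]$ are continuous functions with
\begin{equation}\tag{3.2.2}
r_i^{-1}(0)=F_i,\qquad r_{g(i)}\circ g=r_i .
\end{equation}
Then $(r_1e(\theta_1),\dots,r_\ell e(\theta_\ell))$ is a continuous equivariant
map from all of $N$ to $\C^\ell$.

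\section{Proof of Theorem E when a circle fixes a $3$-sphere}

Let $S_1,\dots,S_\ell$ be the circles in $T$ with $3$-dimensional fixed sets, and
call these sets $F_1,\dots,F_\ell$. In this section we assume $\ell\ge1$. The
group $G$ permutes the $S_i$ and normalizes the torus $T'$ that they generate.

We claim that $T'=S_1\times\dots\times S_\ell$, and that its isotropy group at
$x$ is the product of the $S_i$ with $x\in F_i$. For $k=3$ this is (3.1.1), and
$\ell=3$. Let $k=2$. If $T$ has no fixed point, then $\ell=1$ by (3.1.2), and by
(1.1.1) each subgroup of prime order in $S_1$ has fixed set $F_1$. If $T$ has a
fixed point, then $N^T$ is a circle whose slice representation is the standard
one on $\C^2$. By (1.1.1), the fixed sets of circles and of subgroups of prime
order can be read off from this representation. The claim follows, with $\ell=2$.

Thus $Q=N/T'$ is a $(5-\ell)$-manifold with corners, with faces $F_i/T'$ and
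Riemannian interior. The point $q$ of (3.1.3) is fixed by $G$. Take a
gradient-like vector field for $d(q,\cdot)$ which is radial near $q$ and points
outward along each face, and average it over $G$. Its flow identifies $Q$
equivariantly with the unit ball in $T_qQ$, that is, with the cone over the
sphere $\partial Q$.

For $\ell=1$, the action on $\partial Q=S^3$ is thus orthogonal. For $\ell=2$,
the sphere $\partial Q$ consists of two discs bounded by the circle $N^T$, and a
finite group action on a disc is the cone over its action on the boundary. For
$\ell=3$, it consists of three arcs permuted isometrically. In each case we
obtain an equivariant homeomorphism
\[
(r,y):Q\to Q_0=\{(r,y)\in\R^\ell\times\R^{6-2\ell}:\ r_i\ge0,\ |r|^2+|y|^2=1\},
\]
where the $r_i$ satisfy (3.2.2) and $G$ acts orthogonally on $y$.

By (1.1.2) and Alexander duality, Lemma \ref{angle} applies. We get an
equivariant map
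\[
z=(r_1e(\theta_1),\dots,r_\ell e(\theta_\ell),y):
N\to S^5\subset\C^\ell\times\R^{6-2\ell}.
\]
An orbit of $S_i$ near $F_i$ is a meridian of $F_i$, so $S_i$ acts on the $i$-th
coordinate with weight $\pm1$. For $j\ne i$ it has a fixed point outside $F_j$,
so it acts trivially on the $j$-th coordinate. Hence $S^5/T'=Q_0$, and $z$
preserves the isotropy groups of $T'$. So $z$ is a bijection on each $T'$-orbit
and on the orbit spaces, and is therefore a homeomorphism. \qed

\section{Proof of Theorem E in the remaining case}

Now let $\ell=0$. Then $k=2$ and $T$ has no fixed point. By (3.1.2) there are
exactly three circle orbits, and all other orbits are $2$-dimensional. Let
$N^*=N/T$, and let $\Lambda$ be the finite group of homeomorphisms of $N^*$
induced by $G$. We call the circle orbits the \emph{vertices} of $N^*$, and write
$\Sigma\subset N^*$ for the set of all non-free orbits.

\subsection*{a. The orbit space}

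\begin{proposition}\label{orbit}
There is a homeomorphism $N^*\to S^3\subset\C^2$ under which $\Lambda$ becomes a
subgroup of $O(2)\times O(2)$ and $\Sigma$ is contained in $c=S^1\times\{0\}$.
The curve $c$ is smooth in $N^*-\Sigma$.
\end{proposition}

We first describe $\Sigma$. Let $t\in T$ have prime order and fix a
$2$-dimensional orbit. By (1.1.1) and (1.1.2), $F=N^t$ is a homotopy $3$-sphere.
The torus acts on $F$ with cohomogeneity one, so $F/T$ is an arc joining two
vertices. We call it an \emph{edge}. If $F'=N^{t'}$ gives another edge, then
$F\cap F'=F^{t'}$ is at most one circle, by (1.1.1). So $\Sigma$ consists of the
three vertices of a triangle and some of its sides.

At an interior point of an edge, the isotropy group acts on the slice $\R^3$ by
rotations about one axis. At a vertex, it is an abelian subgroup of $SO(4)$ whose
identity component is a circle fixing no unit vector. It therefore lies in a
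maximal torus, and the quotient of the slice is the cone over a $2$-sphere of
revolution, which edges can meet only at the poles. Thus $N^*$ is a closed
$3$-manifold. It is simply connected, because $N$ is and the orbits are
connected. Using polar coordinates about the edges and vertices, we extend the
smooth structure of $N^*-\Sigma$ so that $\Lambda$ acts smoothly and the union of
the edges is a smooth arc or circle.

\begin{lemma}\label{unknot}
$\Sigma$ lies on a smooth $\Lambda$-invariant circle $c$ with
$\pi_1(N^*-c)\cong\Z$.
\end{lemma}

\begin{proof}
By (3.1.4) we may assume that $N^*=S^3$ and $\Lambda\subset O(4)$. If there is no
edge, take the round circle through the vertices.

Suppose that there are one or two edges. They form an arc $I$, and $\Lambda$
fixes its midpoint $m$. There is also a fixed point $p\notin I$. With one edge,
take the third vertex. With two edges, take $-m$, unless $-m\in I$; in that case
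$\Lambda$ fixes $I$ pointwise, and hence fixes a great circle. Projecting
stereographically from $p$, we may assume that $\Lambda$ acts linearly on $\R^3$,
with $m=0$. Parametrize $I$ by $t\in[-1,1]$ with constant speed in $S^3$. The
arcs $t\mapsto I(st)/s$, $0\le s\le1$, form an equivariant isotopy from a straight
segment to $I$. It extends to an equivariant isotopy of $\R^3$ with compact
support. So we may assume that $I$ lies on a line, and take for $c$ this line
together with $p$.

Suppose finally that there are three edges, and put $c=\Sigma$. We adapt an
argument which Fang and Mendon\c ca \cite{FM}, following Frankel, gave for a
single submanifold. The preimage of $c$ in $N$ is a union $F$ of three totally
geodesic $3$-spheres. Any two of them meet in a circle, hence transversally. Let
\[
U=N-F,\qquad W=\{x:\ 0<d(x,F)<2\varepsilon\},
\]
with $\varepsilon$ so small that $W/T$ lies in a tubular neighborhood of $c$.
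Both sets are connected. It suffices to show that $\pi_1(W)\to\pi_1(U)$ is onto.
For then the fundamental group $\Z^2$ of the punctured tubular neighborhood maps
onto $\pi_1(N^*-c)$, which is therefore abelian and equal to $H_1(N^*-c)=\Z$.

Assume the contrary. Then the preimage $\tilde W$ of $W$ in the universal cover
of $U$ is disconnected. Call a path \emph{admissible} if its ends lie on $F$, its
interior lies in $U$, and a lift of its interior starts and finishes in different
components of $\tilde W$. An admissible path contains a subpath which lies in the
compact set $\{d(\cdot,F)\ge\varepsilon\}$, has both ends at distance
$\varepsilon$ from $F$, and lifts to a path joining different components of
$\tilde W$. Take a shortest path with these three properties, and join its ends
to $F$ by minimal geodesics. The result is a shortest admissible path $\omega$.

The path $\omega$ is a geodesic, orthogonal at each end to every one of the
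spheres containing that end. By transversality each end lies on only one sphere.
Since $3+3>4$, there is a parallel unit normal field $E$ along $\omega$ which is
tangent to $F$ at both ends. For small $s\ne0$ the path $\exp(sE)$ is admissible,
and by the second variation formula it is shorter than $\omega$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
We pass to the double cover of $N^*$ branched along $c$, a device of Grove and
Wilking \cite{GW}; see also \cite{GGS}. It is simply connected by Lemma
\ref{unknot}. The lifts of the elements of $\Lambda$ form a finite group of
diffeomorphisms, which by (3.1.4) we may take to act orthogonally on $S^3$. The
deck involution is central and its fixed set is a circle, so it is
$(\zeta_1,\zeta_2)\mapsto(\zeta_1,-\zeta_2)$ in suitable coordinates. Its
centralizer is $O(2)\times O(2)$. Now divide by the involution, that is, double
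the argument of $\zeta_2$.
\end{proof}

\subsection*{b. The homeomorphism}

The vertices divide $c$ into three closed arcs. Let $F_1,F_2,F_3$ be their
preimages in $N$, and let $U=N-\bigcup F_i$. In the coordinates
$(\zeta_1,\zeta_2)$ of Proposition \ref{orbit}, the disc $|\zeta_1|\le1$ has $c$
as its boundary. Identify this disc with the triangle
$\Delta=\{r\in\R^3:r_i\ge0,\ |r|=1\}$ by mapping the $i$-th arc to the side
$r_i=0$ with constant speed and coning. Then $\zeta_1$ gives a map $r:N\to\Delta$
satisfying (3.2.2). The argument of $\zeta_2$ gives a map $\phi:U\to\R/\Z$ with
\[
\phi\circ g=\sigma(g)\phi+\text{const},\qquad\sigma(g)=\pm1 .
\]
The map $(r,\phi):U\to\operatorname{int}\Delta\times\R/\Z$ is a principal
$T$-bundle, necessarily trivial.

Apart from two circles, $F_i$ is a submanifold diffeomorphic to $T^2\times(0,1)$.
By Alexander duality, $H_1(N-F_i)\cong\Z$ is generated by a meridian $\mu_i$, and
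$H_1(U)\cong\Z^3$ has basis $\mu_1,\mu_2,\mu_3$. Take $\theta_i$ from Lemma
\ref{angle}, and orient $\mu_i$ so that $\theta_i$ has degree one on it. Let
$a_i$ be the degree of $\phi$ on $\mu_i$. Since $\mu_i$ covers a meridian of $c$,
and $g_*\mu_i=\sigma_i(g)\mu_{g(i)}$, we have
\begin{equation}\tag{5.2.1}
a_i\ne0,\qquad \sigma_i(g)\,a_{g(i)}=\sigma(g)\,a_i .
\end{equation}
The bundle gives an exact sequence
$0\to H_1(T)\to\Z^3\xrightarrow{(a_1,a_2,a_3)}\Z\to0$. So the representation of
\S3b maps $T$ isomorphically onto the subgroup $\{\sum a_i\theta_i=0\}$ of the
diagonal torus of $\C^3$.

We now correct the angles so that $\sum a_i\theta_i=\phi$. The difference
$\phi-\sum a_i\theta_i$ has degree zero on each $\mu_i$, and so lifts to a
function $u:U\to\R$. By (3.2.1) and (5.2.1), $u\circ g=\sigma(g)u+b(g)$ with
constants $b(g)$. This defines an affine action of the compact group $G$ on $\R$,
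which has a fixed point. After adding one constant to both $u$ and $\phi$, we
therefore have $u\circ g=\sigma(g)u$. On $U$ put
\[
\nu_i=\max\{0,\,2\min_jr_j-r_i\},\qquad
\theta_i'=\theta_i+\frac{\nu_i}{\nu_1+\nu_2+\nu_3}\cdot\frac u{a_i}.
\]
Near a point where $r_i>0$ and another $r_j$ vanishes, $\nu_i=0$. So $\theta_i'$
extends continuously to $N-F_i$. By (5.2.1) the $\theta_i'$ satisfy (3.2.1) with
the same signs and constants, and $\sum a_i\theta_i'=\phi$. Hence
\[
z=\bigl(r_1e(\theta_1'),\,r_2e(\theta_2'),\,r_3e(\theta_3')\bigr):N\to S^5
\]
is continuous and $G$-equivariant. It remains to see that $z$ is bijective.

Let $U'\subset S^5$ be the set where no coordinate vanishes. Then $z^{-1}(U')=U$,
and $z:U\to U'$ is a map of principal $T$-bundles over
$\operatorname{int}\Delta\times\R/\Z$, hence a homeomorphism. As $N$ is compact,
$z$ is onto.

Let $y\in S^5-U'$. The fiber $z^{-1}(y)$ lies in a single $T$-orbit, because $r$
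is injective on $c$. This orbit has the same dimension as $Ty$, because all
$a_i\ne0$. So the fiber is finite. It is also connected, by the familiar argument
behind Zariski's connectedness theorem. Namely, for a small ball $B$ about $y$
the set $B\cap U'$ is connected, and so is the closure of $z^{-1}(B\cap U')$.
Since $U$ is dense, $z^{-1}(y)$ is the intersection of these nested compact
connected sets. Hence the fiber is a point. This proves Theorem \ref{linear}, and
with it Theorem E. \qed

\begin{remark}
We did not need to know how $\Gamma$ permutes the vertices. Transpositions do
occur, contrary to \cite[(6.4.1)]{FR}. The map
$(z_1,z_2,z_3)\mapsto(z_2,-z_1,\sqrt{-1}\,z_3)$ generates a free $\Z_4$-action on
$S^5$, normalizes the diagonal torus of $SU(3)$, and exchanges two of its circle
orbits.
\end{remark}

\section{Proof of Theorem F}

\subsection*{a. At most four very singular points}

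The next lemma is a stable form of the four point bound for circle quotients, due
to Kleiner and Searle--Yang; the use of a shortest side is taken from the proof
of that bound in \cite{GW}. The extent estimate of Yang \cite{Ya}, used in
\cite{FR}, allows five points.

\begin{lemma}\label{four}
There is $n_0\ge2$ such that a compact Alexandrov space of non-negative curvature
has at most four points whose space of directions is a round lens space
$S^3/\Z_n$ with $n\ge n_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of spaces with five such points $p_1,\dots,p_5$,
where all five orders tend to infinity. Label the points so that $d(p_1,p_2)$ is
the least of the ten distances, and join each pair by a minimal geodesic. Pass to
a subsequence along which the Euclidean comparison angles at $p_i$ between $p_j$
and $p_k$ converge, say to $\alpha^i_{jk}$. We may also assume that the five
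cyclic groups converge to closed subgroups $A_i$ of the diagonal torus of $U(2)$,
and that lifts to $S^3$ of the directions of the geodesics converge.

The cyclic groups act freely, so $A_i$ projects onto both factors of the torus.
It therefore contains a circle without fixed points on $S^3$. The quotient of
$S^3$ by such a circle is the image of the $2$-sphere of radius $\frac12$ under a
$1$-Lipschitz map (\cite{HK}; see \cite[\S2]{GW}), and hence so is $S^3/A_i$.
Actual angles are at least the comparison angles. So there are unit vectors
$v^i_j\in\R^3$, $j\ne i$, with
\[
\angle(v^i_j,v^i_k)\ge2\alpha^i_{jk}.
\]
In particular all $\alpha^i_{jk}\le\pi/2$. If $\alpha+\beta+\gamma=\pi$, then
\[
\cos2\alpha+\cos2\beta+\cos2\gamma=-1-4\cos\alpha\cos\beta\cos\gamma .
\]
Grouping the thirty angles into ten triangles, we find
\[
0\le\sum_i\Bigl|\sum_{j\ne i}v^i_j\Bigr|^2
\le20+2\sum\cos2\alpha^i_{jk}
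=-8\sum_{\text{triangles}}\cos\alpha\cos\beta\cos\gamma\le0 .
\]
So $\sum_jv^i_j=0$ for each $i$, and each of the ten limit triangles has a right
angle.

In the triangle $12j$ the angle at $j$ is the smallest, so there is a right angle
at $1$ or at $2$. As $j$ takes three values, we may assume that
$\alpha^1_{23}=\alpha^1_{24}=\pi/2$. Then $v^1_3=v^1_4=-v^1_2$, whence
$v^1_5=v^1_2$ and $\alpha^1_{25}=0$. The triangle $125$ then has angle $0$ at $1$
and at $5$, and so angle $\pi$ at $2$. This is a contradiction.
\end{proof}

\subsection*{b. Completion of the proof}

We take $w\ge2$, so that $\Gamma$ is not abelian. A non-cyclic spherical
$5$-space group is the direct product of a cyclic $2$-group and a group of odd
order \cite[\S7.5]{Wo}. Replacing it by the second factor changes neither $N$ nor
the index of the center. So we may assume that $|\Gamma|$ is odd. Then $\Gamma$
commutes with the circle $S$, and Lemma \ref{pseudofree} applies. In the notation
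of \S1b, $|\Lambda|\ge w$, because $\Gamma\cap S$ is central. The Lefschetz number
of a periodic simplicial map is the Euler characteristic of its fixed set. Hence
an element $h\ne1$ of $\Lambda$ which acts trivially on $H^2(X;\Q)$ has exactly
$\chi(X)$ fixed points.

\smallskip
\emph{Step 1: $\chi(X)\le4$ if $w$ is large.}
By (1.1.4) and Gromov's bound on the Betti numbers of non-negatively curved
manifolds \cite{Gr}, $0<\chi(X)\le b$ for a universal $b$. Finite subgroups of
$GL(b,\Q)$ have bounded order (Minkowski). So the kernel $\Lambda_0$ of the
action on $H^2(X;\Q)$ has index at most a universal integer $d$. Take
$w>(dn_0)!\,b$. Counting the simplices of an invariant triangulation gives
\[
\chi(X)\equiv\sum|\Lambda|/|\Lambda_x|\pmod{|\Lambda|},
\]
where the sum is over the non-free orbits. If every stabilizer had order at most
$dn_0$, then $|\Lambda|$ would divide $(dn_0)!\,\chi(X)$, which is less than $w$.
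So some cyclic group $\Lambda_x\cap\Lambda_0=\langle h\rangle$ has order at least
$n_0$. The $\chi(X)$ fixed points of $h$ give distinct points of the Alexandrov
space $X/\langle h\rangle$. By Lemma \ref{pseudofree}, their spaces of directions
are lens spaces of order at least $n_0$. Now apply Lemma \ref{four}.

\smallskip
\emph{Step 2: $\chi(X)\ne4$} (compare \cite[\S5]{Fa}).
Suppose that $\chi(X)=4$. The group $\Lambda$ has odd order and fixes a non-zero
vector in the plane $H^2(X;\Q)$, so it acts trivially there. Thus each
non-trivial cyclic subgroup has exactly four fixed points. Its normalizer has odd
order, so it fixes one of the four, and is therefore cyclic. Applying this to a
central subgroup of prime order in a Sylow subgroup, we see that all Sylow
subgroups of $\Lambda$ are cyclic. By Burnside's theorem
\cite[Theorem 5.4.1]{Wo}, $\Lambda$ then has a non-trivial normal cyclic
subgroup, and so $\Lambda$ itself has a fixed point. Hence $\Gamma$ acts freely
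on a circle, contrary to (1.1.3).

\smallskip
\emph{Step 3.}
By (1.1.4) we now have $b_2(N)=0$. Torsion is excluded as in \cite{FR}. Remove
open invariant tubes around the finitely many exceptional orbits, and call the
rest $N_0$. Then $X_0=N_0/S$ is a compact simply connected $4$-manifold, and
\[
H_2(N)\cong\pi_2(N)\cong\pi_2(N_0)\hookrightarrow\pi_2(X_0)
\cong H_2(X_0)\cong H^2(X_0,\partial X_0).
\]
The last group is torsion free, because $H_1(X_0,\partial X_0)$ embeds in
$H_0(\partial X_0)$. So $H_2(N)=0$, and $N$ is diffeomorphic to $S^5$ by Smale's
theorem \cite{Sm}. \qed

\end{document}
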